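# Orthogonal and Poisson Statistics of the Entanglement Hamiltonian in Monitored Free Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the level statistics of the entanglement Hamiltonian of continuously monitored free fermions at both ends of the phase diagram, in every spatial dimension. At any sufficiently large fixed measurement rate, we prove that the checkerboard entanglement spectrum in a given energy window has a continuous density of states and Poisson statistics. In the limit of vanishing rate, on helical tori, we prove that the averaged gap statistics are of Wigner–Dyson type. The class is orthogonal, in contrast to the unitary class reported numerically: every stationary state is real up to a fixed gauge transformation. The mean gap ratio thus tends to the GOE value $\approx0.531$ at one end and to $2\ln2-1\approx0.386$ at the other.

## I. Introduction

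Measurements compete with the spreading of entanglement and can drive phase transitions in individual quantum trajectories [1]. Free fermions are a tractable case because their trajectories stay Gaussian [2]. Replica field theory relates them to Anderson localization in one more dimension and predicts a transition for $d\ge2$ [3].

Chahine and Buchhold [4] proposed to detect this transition in the single-particle entanglement spectrum. Their simulations show Gaussian unitary (GUE) statistics at weak monitoring and Poisson statistics at strong monitoring. To our knowledge, neither regime has been established analytically. The entanglement Hamiltonian has no independent entries, and the Born rule correlates the measurement outcomes across space and time.

In this work we prove the Poisson regime. We also prove that the weak-monitoring limit is Wigner–Dyson, in the orthogonal (GOE) class. The sublattice symmetry responsible for this is known from the field theory, where it selects class BDI [5], and from projected ensembles [6]. We show that the dynamics imposes it on every initial Gaussian state.

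Several methods are borrowed. At weak monitoring we couple two Dyson Brownian motions and use convexity of the logarithmic interaction, ideas from Refs. [7]. At strong monitoring we use multiscale analysis [8], Minami's block decomposition [9], and the short-time smoothing argument of Ref. [10]. The new ingredients are a transport estimate that tolerates eigenvector-dependent level repulsion, and a multiscale analysis that runs directly under the Born measure.

## II. Monitored free fermions

### A. Setup

We consider $N=n/2$ fermions on $n$ sites with hopping matrix $h_{xy}=-1$ between nearest neighbours. We use two versions of the $d$-dimensional hypercubic lattice:

- The *cubic torus* of even side.
- The *helical torus* $\mathbb Z_n$, with $n=2p$ and $p$ a large prime. Here $x$ is adjacent to $x\pm L^\mu$ for $0\le\mu<d$. The width $L\sim n^{1/d}$ is odd, with $L\not\equiv0$ and $L^{2d}\not\equiv\pm1 \pmod p$. At most $4d+1$ residues are excluded, so such $L$ exist.

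Both lattices are bipartite. A *checkerboard* is one sublattice.

Each density $\hat n_x$ is monitored at rate $\gamma$, which is the limit $dt\to0$ of the protocol in Ref. [4]. For a record $Y$, the unnormalized state is $\Psi=\hat K\psi$, where

$$d\hat K=\Big[-i\hat H\,dt+\sum_x\big(\sqrt\gamma\,\hat n_x\,dY_x-\tfrac\gamma2\hat n_x\,dt\big)\Big]\hat K .$$

The Born law has density $\|\Psi\|^2$ relative to Wiener measure. Under it, $dY_x=2\sqrt\gamma\langle\hat n_x\rangle dt+dW_x$, with independent Brownian motions $W_x$.

Slater determinants remain Slater determinants. The projector $P$ onto the occupied modes obeys [2]

$$dP=-i[h,P]\,dt-\gamma(P-\operatorname{diag}P)\,dt+\sqrt\gamma\sum_x\sigma_x(P)\,dW_x. \tag{1}$$

Here $\sigma_x(P)=P^\perp E_xP+PE_xP^\perp$, $P^\perp=1-P$, and $E_x$ projects onto the site vector $e_x$.

Stationary laws exist by compactness, and our results hold for each of them. The averaged stationary state is a fixed point of a Lindbladian with Hermitian jump operators. It therefore commutes with all $\hat n_x$ and with $\hat H$, so it is maximally mixed in the $N$-particle sector.

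### B. Stationary states are real

Multiply the basis vectors of one sublattice by $i$. In this *real gauge*, $-ih$ is real and antisymmetric.

**Proposition.** On either lattice, for every $\gamma>0$ and every initial Slater determinant, in the real gauge

$$\mathbb E\|\operatorname{Im}P_t\|_{\rm HS}^2\le \frac{n}{8\gamma t}.$$

In particular, every stationary law is supported on real projectors.

*Proof.* The complex conjugate $\bar P$ solves Eq. (1) with the same noise. Put $w_x=(P\bar P)_{xx}$ and $p_x=P_{xx}$. Expanding the trace gives

$$\operatorname{Tr}[\sigma_x(P)\sigma_x(\bar P)]=4|w_x-p_x|^2+2\operatorname{Re}w_x-2p_x^2 .$$

The last two terms cancel the dephasing drift of $\operatorname{Tr}P\bar P$, and the Hamiltonian does not contribute. The drift is therefore

$$4\gamma\sum_x|w_x-p_x|^2\ge\gamma\sum_x\big[(P-\bar P)^2_{xx}\big]^2 .$$

Hence $y=\mathbb E\operatorname{Tr}(P-\bar P)^2=4\,\mathbb E\|\operatorname{Im}P\|_{\rm HS}^2$ satisfies $\dot y\le-2\gamma y^2/n$. ∎

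## III. Entanglement Hamiltonian and its level statistics

For a set of sites $S$, let $\Pi_S$ be the coordinate projector and $P_S$ the restriction of $P$ to $S$. The single-particle entanglement Hamiltonian is defined by $P_S=(1+e^{\Theta_S})^{-1}$.

For a subsystem $A$ of $N$ sites, write the eigenvalues of $P_A$ as $\cos^2\theta_i$, with increasing $\theta_i\in[0,\pi/2]$. The entanglement energies are $\varepsilon_i=2\ln\tan\theta_i$. Let $\tilde r_i\in[0,1]$ be the ratio of the smaller to the larger energy gap adjacent to $\varepsilon_i$, and zero if this is undefined. For a bounded open interval $I$, set

$$\langle\tilde r\rangle_I=\frac{\mathbb E\sum_{\varepsilon_i\in I}\tilde r_i}{\mathbb E\,\#\{i:\varepsilon_i\in I\}} .$$

When the mean density of levels is $O(n)$, the numerator equals

$$n\int_I d\varepsilon\;\mathbb E\sum_i\tilde r_i\,\mathbf 1\{0\le n(\varepsilon_i-\varepsilon)\le1\}+O(1). \tag{2}$$

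Convergence of the local point processes and their intensities therefore determines the limit of $\langle\tilde r\rangle_I$. The limit is $2\ln2-1$ for a Poisson process. The GOE and GUE values are $r_{\rm GOE}\approx0.531$ and $r_{\rm GUE}\approx0.600$ [11].

Our reference ensemble is a Haar-random real projector $Q$ of rank $N$. Its angles $\theta_i'$ form the real Jacobi ensemble, with density proportional to $\prod_{i<j}|\cos2\theta'_i-\cos2\theta'_j|$. We use two classical facts [12]: the empirical law of the angles tends to the uniform law, and the local correlations in the bulk tend to those of the GOE.

**Theorem 1 (weak monitoring).** On the helical torus, let $A$ be any set of $N$ sites. Let $\nu$ be any weak limit of stationary laws as $\gamma\to0$. Then $P\sim\nu$ can be coupled to $Q$ so that, as $n\to\infty$ and uniformly in $A$ and $\nu$,

$$\mathbb E\sum_i(\theta_i-\theta_i')^2\to0,\qquad \frac1n\sum_i\mathbb E\min\Big\{1,\frac{(s_i-s_i')^2}{s_is_i'}\Big\}\to0, \tag{3}$$

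where $s_i=\theta_{i+1}-\theta_i$ and $s_i'=\theta'_{i+1}-\theta'_i$. Consequently, for every $I$,

$$\lim_{n\to\infty}\limsup_{\gamma\to0}\big|\langle\tilde r\rangle_I-r_{\rm GOE}\big|=0 .$$

**Theorem 2 (strong monitoring).** For every $d\ge1$ and $E>0$ there is $\gamma_0<\infty$ with the following property. Fix $\gamma\ge\gamma_0$ and let $A$ be a checkerboard on either lattice. Then, in any stationary law:

1. The mean level density on $[-E,E]$ is $n\rho_n(\varepsilon)$, where the functions $\rho_n$ are uniformly bounded and equicontinuous. Also $\liminf_n\int_I\rho_n>0$ for every open interval $I\subset[-E,E]$.
2. For $|\varepsilon|<E$, along any subsequence with $\rho_n(\varepsilon)\to\rho$, the points $n(\varepsilon_i-\varepsilon)$ converge to a Poisson process of intensity $\rho$.
3. For every such $I$, $\langle\tilde r\rangle_I\to2\ln2-1$.

## IV. Wigner–Dyson statistics at weak monitoring

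In this section we work in the real gauge, and $C,c$ are absolute constants.

### A. The averaged dynamics

Write the generator of Eq. (1) as $\mathcal A+\gamma\mathcal S$, where $\mathcal A$ generates the Hamiltonian flow. Stationarity implies that the limit $\nu$ is invariant under this flow. It also gives $\nu(\mathcal Sf)=0$ for smooth flow-invariant $f$.

Applying this to the flow average of an arbitrary $f$ shows that $\nu$ annihilates the flow-averaged generator. By Echeverría's theorem [13], $\nu$ is stationary for

$$dP=P^\perp dX\,P+P\,dX\,P^\perp+\big(\mathbb E[X_1PX_1]-P\big)dt. \tag{4}$$

Here $X$ is a real symmetric matrix Brownian motion, and the expectation is over $X_1$ alone. The covariance of $\langle u_1,X_1u_2\rangle$ and $\langle u_3,X_1u_4\rangle$ is

$$\mathcal C(u_1,\dots,u_4)=\lim_{T\to\infty}\frac1T\int_0^Tdt\sum_x\prod_{j=1}^4(e^{-iht}u_j)_x .$$

**Lemma 1.** The space $\mathbb R^n$ splits into orthogonal blocks $b$ of dimension at most four, with projectors $\Pi_b$, such that

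$$n\,\mathcal C=\langle u_1,u_2\rangle\langle u_3,u_4\rangle+\langle u_1,u_3\rangle\langle u_2,u_4\rangle+\langle u_1,u_4\rangle\langle u_2,u_3\rangle+\mathcal R,$$

where $|\mathcal R|\le32\sum_b\prod_j\|\Pi_bu_j\|$.

*Proof.* Let $\hat u_j(k)$ be the Fourier coefficients in the original gauge, and $\omega(k)$ the dispersion. The gauge factors cancel because $i^4=1$. Thus $n\mathcal C$ is the sum of $\prod_j\hat u_j(k_j)$ over quadruples with $\sum k_j=0$ and $\sum\omega(k_j)=0$.

We have $\omega(\pi-k)=-\omega(k)$ and $\langle u,v\rangle=\sum_k\hat u(k)\hat v(\pi-k)$. The three pairings $k\leftrightarrow\pi-k$ therefore give the three displayed terms.

To find the other solutions, write $e^{ik_j}=\varsigma_j\zeta^{m_j}$ with $\varsigma_j=\pm1$ and $\zeta=e^{2\pi i/p}$. The energy condition is

$$\sum_j\varsigma_j\sum_\mu\big(\zeta^{m_jL^\mu}+\zeta^{-m_jL^\mu}\big)=0 .$$

The only rational relation among the $p$th roots of unity is that their sum vanishes. For $p>8d$, the coefficient of every power of $\zeta$ must therefore vanish.

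Put $F(m)=\sum_{j:\,m_j=\pm m}\varsigma_j$. We obtain $F(0)=0$, and $\sum_\mu F(mL^{-\mu})=0$ on $\mathbb Z_p^\times/\pm$. This implies $\sum_mF(m)=0$, so $F$ is positive on at most two classes. It also implies $F(mL^d)=F(m)$. Orbits of $L^d$ contain at least three classes, so $F\equiv0$.

The momenta thus form two pairs, each with opposite $\varsigma$ and with $m$ equal up to sign. If the pairs lie in different classes, momentum conservation forces both to be of the form $(k,\pi-k)$. That quadruple is counted exactly once by the displayed terms.

Every remaining quadruple lies in a single set $\{\pm k,\pi\pm k\}$. These sets define the blocks, which are real because they are invariant under $k\mapsto\pi-k$. Each coefficient of $\mathcal R$ is at most $2$ in modulus, and Cauchy–Schwarz within each block gives the bound. ∎

The lemma has three consequences.

- The off-block part of $X$ is distributed as in a GOE with entry variance $1/n$. It is independent of the block-diagonal part.
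- In operator norm, $\mathbb E[X_1PX_1]=\frac12+O(1/n)$.
- Commutators of off-block symmetric matrices span $\mathfrak{so}(n)$, which acts transitively on real projectors of rank $N$. By Hörmander's theorem [14], $\nu$ has a density. Hence the angles are almost surely distinct and lie in $(0,\pi/2)$.

With a full GOE noise $X'$, the analogue of Eq. (4) is

$$dQ=Q^\perp dX'Q+Q\,dX'Q^\perp+(\tfrac12-Q)\,dt,$$

for which Haar measure is stationary.

### B. Entanglement modes spread over many blocks

Choose orthonormal bases $u_i$ of $\operatorname{ran}P$ and $v_i$ of $\ker P$ such that $a_i=\cos\theta_i\,u_i+\sin\theta_i\,v_i$ are the eigenvectors of $P_A$. Set

$$q_{ib}=\|\Pi_bu_i\|^2+\|\Pi_bv_i\|^2,\qquad \iota_n=\frac1n\,\mathbb E\sum_{i,b}q_{ib}^2 .$$

**Lemma 2.** $\iota_n\to0$.

*Proof.* Let $X$ and $X'$ share their off-block parts and be otherwise independent. Take a stationary law of the pair $(P,Q)$ whose marginals are $\nu$ and Haar measure. For matrices of norm at most one,

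$$\mathbb E\operatorname{Tr}(MX_1M'X'_1)=\operatorname{Tr}M\operatorname{Tr}M'/n+O(1).$$

With $D=\operatorname{Tr}PQ^\perp$, the drift of $\operatorname{Tr}PQ=N-D$ is therefore

$$-2(N-D)+N+\tfrac2n\big[D^2+(N-D)^2\big]+O(1)=4D^2/n+O(1).$$

Its mean vanishes, so $\mathbb E\|P-Q\|_{\rm HS}^2=2\,\mathbb ED\le C\sqrt n$.

The matrix $O=(2P-1)(2\Pi_A-1)$ rotates the plane of $u_i,v_i$ by the angle $2\theta_i$. Let $e$ run through an orthonormal basis adapted to the blocks. Bounding the squared atoms of the spectral measure of $e$ by a Fejér kernel gives, for any integer $K$,

$$\iota_n\le\frac{C}{K^2}\sum_{j,l=1}^K\frac1n\sum_e\mathbb E\langle e,O^{j-l}e\rangle^2 .$$

Fix $m=j-l\ne0$ and replace $O$ by the matrix $O'$ built from $Q$. The error is negligible because $\mathbb E\|O^m-O'^m\|^2_{\rm HS}\le Cm^2\sqrt n$.

Given its angles, $Q$ has Haar-distributed frames on $A$ and on its complement. So $\langle e,O'^me\rangle$ has conditional variance $O(1/n)$ and conditional mean $N^{-1}\sum_i\cos2m\theta_i'$, which tends to zero. Only the terms $j=l$ survive, and $\limsup\iota_n\le C/K$ for every $K$. ∎

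### C. Coupling the levels

Freeze the frame at a point with distinct angles in $(0,\pi/2)$. Put $Z_{ij}=\langle u_i,Xv_j\rangle$ and $Z^\pm_{ij}=(Z_{ij}\pm Z_{ji})/\sqrt2$. Let $w^\pm_{ij}/n$ be the variance rate of $Z_{ij}^\mp$. The noise in $\langle a_i,dP\,a_j\rangle$ is

$$\big[\sin(\theta_i+\theta_j)\,dZ^+_{ij}-\sin(\theta_i-\theta_j)\,dZ^-_{ij}\big]/\sqrt2 .$$

The constraint $P^2=P$ fixes the diagonal blocks of the drift, so that its expectation in $a_i$ is

$$\sum_j\big(\sin^2\theta_i\operatorname{Var}Z_{ji}-\cos^2\theta_i\operatorname{Var}Z_{ij}\big)+\sin2\theta_i\,\langle u_i,\mathbb E[X_1PX_1]v_i\rangle .$$

Add the second-order perturbation term, using $\cos^2\theta_i-\cos^2\theta_j=-\sin(\theta_i+\theta_j)\sin(\theta_i-\theta_j)$. The covariances of $Z^+$ with $Z^-$ cancel, and Itô's formula yields

$$d\theta_i=-dZ_{ii}+\frac1{2n}\sum_{j\ne i}\sum_\pm w^\pm_{ij}\cot(\theta_i\pm\theta_j)\,dt+O(1/n)\,dt. \tag{5}$$

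Let $\Gamma/n$ be the covariance matrix of the $Z_{ii}$. For $Q$, the same equation holds with $w^\pm=1$, $\Gamma=1$ and no error term.

By Lemma 1, both $|w^\pm_{ij}-1|$ and $|\Gamma_{ij}-\delta_{ij}|$ are at most $C(qq^T)_{ij}$. The matrix $q$ has row sums $2$ and column sums at most $4$, so $\|qq^T\|^2_{\rm HS}\le8\|q\|^2_{\rm HS}$. Thus

$$\frac1n\,\mathbb E\Big[\|\Gamma-1\|_{\rm HS}^2+\sum_{i>j,\pm}(w^\pm_{ij}-1)^2\Big]\le C\iota_n. \tag{6}$$

For $\alpha,\alpha'\in(0,\pi)$, define $\mathcal D=(\alpha-\alpha')(\cot\alpha'-\cot\alpha)$. Since $\csc^2\alpha\ge\max(1,\alpha^{-2})$, we have $\mathcal D\ge(\alpha-\alpha')^2$ and $\mathcal D\ge(\alpha-\alpha')^2/(\alpha\alpha')$. We claim that for all $w\ge0$,

$$(\alpha-\alpha')(w\cot\alpha-\cot\alpha')\le-\tfrac14\min(\mathcal D,1)+C(w-1)^2. \tag{7}$$

The left side never exceeds $1+w$, because $(\alpha-\alpha')\cot\alpha\le1$. This settles the case $|w-1|>1/9$.

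Otherwise put $y=|\alpha-\alpha'|/\sin\alpha$. Within distance $\frac12\sin\alpha$ of $\alpha$ we have $\csc^2\ge\frac49\csc^2\alpha$, so $\mathcal D\ge\frac49y\min(y,\frac12)$. Hence $y\le\frac32\sqrt{\mathcal D}+\frac92\mathcal D$. The left side of Eq. (7) is then at most

$$-\mathcal D+|w-1|y\le-\tfrac14\mathcal D+\tfrac94(w-1)^2 .$$

**Proof of Theorem 1.** Choose a coupling of $\nu$ and Haar measure that minimizes $\mathbb E|\Delta|^2$, where $\Delta=\theta-\theta'$. Starting from it, run both diffusions for a short time. Couple the noises so that $(Z_{ii})=\Gamma^{1/2}B/\sqrt n$ and $(Z'_{ii})=B/\sqrt n$ for one standard Brownian motion $B$. Both marginals are stationary, so by optimality the expected cost cannot decrease.

To differentiate at $t=0$, conjugate $Q$ by the element of $O(A)\times O(A^c)$ that aligns its frame with that of $P$. The cost is then bounded by the squared geodesic distance between the two projectors [15], with equality at $t=0$. Squared distance on a compact manifold is uniformly semiconcave. The difference quotients are therefore uniformly bounded above, and Fatou's lemma shows that the mean drift of $|\Delta|^2$ is nonnegative.

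By Eq. (5), this drift is at most

$$\frac1n\sum_{i>j,\pm}(\alpha-\alpha')(w^\pm_{ij}\cot\alpha-\cot\alpha')+\frac1n\|\Gamma^{1/2}-1\|^2_{\rm HS}+\frac{C|\Delta|}{\sqrt n},$$

with $\alpha=\theta_i\pm\theta_j$ and $\alpha'=\theta_i'\pm\theta'_j$. We have $\|\Gamma^{1/2}-1\|_{\rm HS}\le\|\Gamma-1\|_{\rm HS}$. Also $n^{-1}\sum\min(\mathcal D,1)\ge c|\Delta|^2$, which absorbs the last term. Equations (6) and (7) now give

$$\frac1n\,\mathbb E\sum_{i>j,\pm}\min(\mathcal D,1)\le C\big(\iota_n+n^{-1}\big)\to0 .$$

This proves both limits in Eq. (3). The second comes from the terms $\alpha=\theta_{i+1}-\theta_i$.

For a uniformly chosen index, $s_i/s_i'\to1$, $s_i\to0$ and $\Delta_i\to0$ in probability. Since $\varepsilon(\theta)$ is a smooth diffeomorphism on $(0,\pi/2)$, the value of $\langle\tilde r\rangle_I$ under $\nu$ has the same limit as in the Jacobi ensemble. By Eq. (2) that limit is $r_{\rm GOE}$. Finally, the sums defining $\langle\tilde r\rangle_I$ are bounded and continuous $\nu$-almost everywhere, so they pass to the limit $\gamma\to0$. ∎

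## V. Poisson statistics at strong monitoring

Rescale time so that the measurement rate is $1$ and the hopping is $J=1/\gamma\le1$. The state is observed at time $0$. Let $\mathcal I$ be the range of $(1+e^\varepsilon)^{-1}$ for $|\varepsilon|\le E+2$.

Unless stated otherwise, constants now depend only on $d$ and $E$. Lemmas 3–5 hold uniformly over initial Slater determinants of any particle number.

### A. Randomness from the last instant

**Lemma 3.** For $0<\delta\le1$ there is a projector $\tilde P$ such that

$$\|P_{xy}-\tilde P_{xy}\|_{L^r}\le C_r\delta^{3/2}\qquad\text{for all }x,y\text{ and }r<\infty .$$

For every $S$, the entanglement Hamiltonian of $\tilde P$ has the law given by $e^{-\tilde\Theta_S}=DMD$. Here $D=\operatorname{diag}(e^{\xi_x})$, and the $\xi_x$ are independent $\mathcal N(0,\delta)$ variables, independent of $M\ge0$.

Infinite eigenvalues of $M$ are understood as limits. All bounds below are uniform in $M$.

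*Proof.* Condition on $P^0=P(-\delta)$. Start $\tilde P$ at $e^{-iJh\delta}P^0e^{iJh\delta}$ and evolve it by Eq. (1) with $h=0$ and the same $W$.

This evolution multiplies the state by $\exp\sum_x(Y_x-\delta)\hat n_x$, where $Y_x$ is the record increment. Its Born law is that of $Y_x=\xi_x+2\delta\, n_x$, with the occupations $n_x$ sampled from the state independently of $\xi$. Absorbing everything except $(\xi_x)_{x\in S}$ into $M$ gives the stated form.

For the error, let $R$ be either process and note that

$$\sigma_j(R)e_x=R_{jx}e_j+\delta_{jx}Re_x-2R_{jx}Re_j .$$

The Burkholder–Davis–Gundy inequality gives $\|(R-P^0)e_x\|=O(\sqrt\delta)$ in every $L^r$. Next,

$$\sum_j\|(\sigma_j(R)-\sigma_j(P^0))e_x\|^2\le C\|(R-P^0)e_x\|^2+C\sum_j|P^0_{jx}|^2\|(R-P^0)e_j\|^2 .$$

The weights $|P^0_{jx}|^2$ are fixed and sum to at most one. So the right side is $O(\delta)$, and $\|(P-\tilde P)e_x\|=O(\delta)$. Finally,

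$$\sum_j|\sigma_j(P)_{xy}-\sigma_j(\tilde P)_{xy}|^2\le C\|(P-\tilde P)e_x\|^2+C\|(P-\tilde P)e_y\|^2 .$$

The noise thus contributes $O(\delta^{3/2})$ to $P_{xy}-\tilde P_{xy}$. The Hamiltonian drift matches the initial rotation to the same order, and dephasing contributes $O(\delta^2)$. ∎

**Lemma 4.** Suppose the evolution has lasted at least one unit of time. For an interval $U\subset\mathcal I$ and $k=1,2$,

$$\mathbb P(P_S\text{ has at least }k\text{ eigenvalues in }U)\le C|S|^{40}|U|^{0.65k}. \tag{8}$$

*Proof.* We may assume that $|U|$ is small. Take $\delta=|U|^{0.7}$. Lemma 3 with $r=40$ gives $\|P_S-\tilde P_S\|\le|U|$ outside probability $C|S|^{40}|U|^2$.

By Sylvester's law of inertia, the number of eigenvalues of $DMD$ in $(\mu,\mu']$ is at most the number of eigenvalues of $M-\mu D^{-2}$ in $(0,(\mu'-\mu)\|D^{-2}\|]$. Moreover $\|D^{-2}\|\le2$ outside probability $C|S|e^{-c/\delta}$.

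We now use Corollary 2.4 of Ref. [16]. For a fixed Hermitian matrix of size $m$ plus independent diagonal entries with densities at most $\varrho$, the probability of at least $k$ eigenvalues in an interval of length $s$ is at most $(\varrho sm)^k/k!$. Here $\varrho\le C\delta^{-1/2}$ and $s\le C|U|$. ∎

### B. A Green function under the Born measure

Let $T(t,s)$ be the one-particle propagator generated by $-iJh\,dt+\sum_xE_x(\circ dY_x-dt)$. It satisfies $\hat Kc^\dagger(f)=c^\dagger(Tf)\hat K$.

Fold the time axis at $0$. The contour point $\tau<0$ is the physical time $\tau$, where we evolve with $T$. The point $\tau>0$ is the physical time $-\tau$, where we evolve with $T^\dagger$. Call the resulting propagator $\mathcal T(\tau,\tau')$.

Given $S$ and $z$ with $\operatorname{Re}z\in\mathcal I$ and $|\operatorname{Im}z|\le1$, we also insert the diagonal matrix $V=1-\Pi_S/z$ at the fold. A *solution* is a column vector following this evolution, or a row vector following its adjoint.

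These equations are local. Let $\phi_x$ be the integral of $dY_x-dt$ along the contour, with $\ln V_{xx}$ added at the fold. A column solution obeys

$$\partial_\tau(e^{-\phi_x}f_x)=\mp iJe^{-\phi_x}(hf)_x, \tag{9}$$

with the sign set by the branch. A row solution obeys the analogue with $\phi\to-\phi$.

For $S=\emptyset$, a Green function with unit source is

$$g(\tau,\tau')=\mathcal T(\tau,0)\big[P^\perp\mathbf 1_{\tau>\tau'}-P\mathbf 1_{\tau<\tau'}\big]\mathcal T(0,\tau').$$

Write $u,v$ for site–contour points. Commuting fermion operators through $\hat K$ gives $g(u,v)=\pm\langle\Phi',\Phi\rangle/\|\Psi\|^2$. The vectors $\Phi,\Phi'$ are obtained from $\Psi$ by inserting at most two operators $c_x,c_y^\dagger$ at intermediate times.

Their mean squared norms under Wiener measure are at most one, and the Born weight cancels the denominator. Thus $\mathbb E|g(u,v)|\le1$. Likewise, the row $g(u,0)$ and the column $g(0,v)$ at the fold have squared norm $\|\Phi\|^2/\|\Psi\|^2$, with mean at most one.

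For general $S$, put $G_S(z)=(P_S-z)^{-1}$ and

$$g^z(u,v)=g(u,v)+g(u,0)\,\Pi_SG_S(z)\Pi_S\,g(0,v). \tag{10}$$

The identity $1-P_SG_S=-zG_S$ shows that $g^z$ has the jump $V$ at the fold in both arguments. For $x\in S$, its diagonal entry just before the fold, with $\tau>\tau'$, is $z-z(1-z)G_S(z)_{xx}$.

A *cell* consists of a site and a physical time interval $[-m-1,-m]$, $m=0,1,\dots$, taken on both branches. Distances are the maximum of the graph distance and the difference of $m$. Let $B_\ell(\mathsf c)$ be the ball of radius $\ell$ around a cell $\mathsf c$.

Equation (9) bounds the supremum of $g$ over a cell by its endpoint values, the integrals of its values at neighbouring sites, and the unit source. The prefactor $e^{\operatorname{osc}\phi_x}$ has all moments, since $Y_x$ is a Brownian motion with bounded drift. Applying this in each argument gives, for $K\ge1$,

$$\mathbb P\Big(\sup_{u,v\in B_\ell}\max\{|g(u,v)|,\|g(u,0)\|,\|g(0,v)\|\}>K\Big)\le C\ell^CK^{-1/2}. \tag{11}$$

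We also need a light cone. The monitoring can be represented by on-site couplings to ancillas that store the record, and the Lieb–Robinson bound is independent of on-site terms [17]. Hence there is an integer $\kappa=\kappa(d)\ge24$ with the following property.

**(LR)** Consider an event of the record on a set $\Omega$ of sites during a time interval of length at most $5\ell$. For any state at the start of the interval, deleting bonds farther than $\kappa\ell/4$ from $\Omega$ changes its probability by at most $C|\Omega|e^{-\ell}$.

### C. Multiscale analysis

Call a cell $\mathsf c$ *$(\ell,\eta)$-good* if every solution in $B_\ell(\mathsf c)$ satisfies

$$\sup_{\mathsf c}|f|\le\eta\sup_{B_\ell(\mathsf c)}|f| .$$

The equation is imposed only at sites whose neighbours lie in the ball. Goodness therefore depends only on the record in the ball.

**Lemma 5.** There are $J_0,\beta>0$ such that for $J\le J_0$, all $S$ and $z$, and all large $\ell$, each cell is $(\ell,\eta)$-good with probability at least $1-\eta$, where $\eta=e^{-c\ell^\beta}$.

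*Proof.* We use the scales $\ell_{k+1}=(2\kappa+100)\ell_k$ and $\eta_{k+1}=\eta_k^{3/2}$, with $\eta_0=e^{-\sqrt{\ell_0}}$ and $\ell_0$ large. We prove the claim for $(\ell_k,\eta_k)$ by induction, uniformly over Slater determinants at the earliest time of the ball.

*Initial scale.* Write $\ell=\ell_0$. If $J=0$, then $\operatorname{Re}\phi_x$ is a Brownian path with drift $+1$ or $-1$, retraced after the fold, with a bounded jump there. Outside probability $Ce^{-c\ell}$, propagation over contour length $\ell-1$ in one of the two directions contracts by $e^{-\ell/2}$. All intermediate factors are then at most $e^{C\ell}$.

For $J>0$, Duhamel's formula shows that the law of $Y_x$ changes by at most $CJ\ell$ in total variation. Integrating Eq. (9) gives goodness with factor $e^{-\ell/2}+CJ\ell e^{C\ell}$. It suffices to choose $J_0$ small in terms of $\ell_0$.

*Two distant bad cells.* Write $\ell,\eta$ for scale $k$ and $\ell'$ for the next scale. Take two cells more than $\kappa\ell$ apart. If their balls occupy disjoint time intervals, the Markov property bounds the probability that both are bad by $\eta^2$.

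Otherwise, use (LR) to cut the lattice between the balls. The two parts then evolve by commuting Gaussian operations. Conditioning on the record of the first part leaves a Slater determinant, to which the induction hypothesis applies after another use of (LR). Both cells are thus bad with probability at most $\eta^2+C\ell^Ce^{-\ell}$.

*Induction step.* Fix $\mathsf c$ and start the evolution at the earliest time of $B_{\ell'}(\mathsf c)$. Replace $S$ by its intersection with the ball, or by $\emptyset$ if the ball misses the fold. This does not change the equation in the ball.

Take $K=\eta^{-4}$. By Eqs. (8), (10), (11) and the previous paragraph, the following hold outside probability $C\ell'^C\eta^2\le\eta^{3/2}$:

- $|g^z|\le2K^3$ throughout $B_{\ell'}(\mathsf c)$.
- The bad cells whose $\ell$-balls lie in $B_{\ell'}(\mathsf c)$ are pairwise within distance $\kappa\ell$.

Let $u\in\mathsf c$, and let $v$ lie on the boundary of $B_{\ell'/2}(\mathsf c)$. At least one of $u,v$ is farther than $24\ell$ from all these bad cells. Apply goodness twenty times in that argument of $g^z$, which never brings the source into the ball being used. This gives $|g^z(u,v)|\le2K^3\eta^{20}=2\eta^8$.

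For a column solution $f$, differentiate $\sum_xg^z(u;x,\tau)f_x(\tau)$ in $\tau$, with $x$ ranging over the interior of $B_{\ell'/2}(\mathsf c)$. The potentials, the factor $V$ and the interior hopping all cancel. What remains expresses $f(u)$ through boundary terms, so

$$|f(u)|\le C\ell'^{\,d+1}\eta^8\sup|f|\le\eta^{3/2}\sup|f| .$$

Row solutions are treated with the arguments of $g^z$ exchanged. This closes the induction, with $\beta=\ln(3/2)/\ln(2\kappa+100)$. Intermediate $\ell$ follow by restricting solutions to a smaller ball. ∎

From now on $J\le J_0$ and the state is stationary.

**Lemma 6.** (a) Suppose $x\in S$, and $S,S'$ agree within distance $\ell$ of $x$. For smooth $f$ supported in $\mathcal I$,

$$\mathbb E|f(P_S)_{xx}-f(P_{S'})_{xx}|\le C\|f\|_{C^2}\,e^{-c\ell^\beta}.$$

(b) Suppose $\mathcal F$ contains the record in the $\ell$-ball around the last cell at $x$. Then for all $y$,

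$$\mathbb E\big|P_{xy}-\mathbb E[P_{xy}|\mathcal F]\big|^2\le Ce^{-c\ell^\beta}.$$

*Proof.* (a) Take the Green functions (10) for $S$ and $S'$, with source at $x$ just before the fold. Their difference is a solution in the ball. Use Lemma 5, Eq. (11) with $K=\eta^{-1/6}$, and $\|G_S\|\le1/|\operatorname{Im}z|$. This yields

$$\mathbb E|G_S(z)_{xx}-G_{S'}(z)_{xx}|\le C\ell^C\eta^{1/12}/|\operatorname{Im}z| .$$

The Helffer–Sjöstrand formula, with $|\bar\partial\tilde f|\le C\|f\|_{C^2}|\operatorname{Im}z|$, gives the claim.

(b) Take two trajectories that are conditionally independent given the record in the ball. The difference of their Green functions $g$, with source at $y$ on the fold, is again a solution. The same estimate bounds the conditional variance of $P_{xy}$. Enlarging $\mathcal F$ can only reduce its mean. ∎

### D. Density of states

Let $\chi$ be smooth, equal to one on $[-E,E]$, and supported in $[-E-1,E+1]$. We show that, uniformly in $n$, $S$ and $x\in S$,

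$$\big|\mathbb E[\chi(\Theta_S)e^{ik\Theta_S}]_{xx}\big|\le C(1+|k|)^{-3/2}. \tag{12}$$

For large $|k|$, use Lemma 6(a) to restrict $S$ to the ball of radius $\ell=(\ln|k|)^{2/\beta}$ around $x$. The error is smaller than any power of $1/|k|$. Then replace $P$ by $\tilde P$ with $\delta=|k|^{-1.8}$. This costs $C\ell^d|k|\delta^{3/2}=C\ell^d|k|^{-1.7}$.

The mean $\bar\xi$ of the $\xi_y$ over the restricted set is Gaussian, with variance at least $c\delta/\ell^d$. It is independent of the differences $\xi_y-\bar\xi$. It shifts $\tilde\Theta$ by the scalar $-2\bar\xi$ and leaves the eigenvectors unchanged. Averaging over it gives the bound

$$\int|\hat\chi(q)|\,e^{-c(k+q)^2\delta/\ell^d}\,dq,$$

which decays faster than any power of $|k|$. This proves Eq. (12).

By Fourier inversion, the averaged spectral measures of all $\Theta_S$, at all sites, have uniformly bounded and equicontinuous densities on $[-E,E]$. Together with the lower bound in Appendix A, this proves part 1 of Theorem 2.

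### E. Poisson limit

Put $\ell=\lceil(\ln n)^{2/\beta}\rceil$. Cover all but $o(n)$ sites by cubes of side $\ell^2$, separated by corridors of width $2\kappa\ell$. Let $S_j$ be the part of $A$ in the $j$th cube.

For $\varphi\in C_c^\infty(\mathbb R)$,

$$\mathbb E\Big|\operatorname{Tr}\varphi\big(n(\Theta_A-\varepsilon)\big)-\sum_j\operatorname{Tr}\varphi\big(n(\Theta_{S_j}-\varepsilon)\big)\Big|\to0 .$$

Indeed, Lemma 6(a) handles the sites farther than $\ell$ from the boundary of their cube. Each of the remaining $o(n)$ sites contributes $O(1/n)$, by Eq. (12).

Let $\mathcal F_j$ be the record within distance $\ell$ of the $j$th cube during $[-\ell-1,0]$. By Lemma 6(b), replacing every $P_{S_j}$ by $\mathbb E[P_{S_j}|\mathcal F_j]$ moves all eigenvalues by less than $n^{-10}$, outside probability $O(n^{-10})$. We make this replacement.

Fix a finite union $U$ of bounded intervals. Let $\mathcal E_j\in\mathcal F_j$ be the event that block $j$ has a level in $\varepsilon+U/n$. By Eq. (8) with $k=2$, the expected number of such levels in blocks that have more than one is $O(n\,\ell^Cn^{-1.3})\to0$. Hence

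$$\sum_j\mathbb P(\mathcal E_j)=\rho_n(\varepsilon)|U|+o(1),\qquad\max_j\mathbb P(\mathcal E_j)\to0 .$$

For a fixed number of distinct blocks, (LR) decouples their neighbourhoods, with an error smaller than any power of $1/n$. The averaged state at time $-\ell-1$ is maximally mixed in the half-filled sector. On $m\ll\sqrt n$ sites it lies between $1\pm O(m^2/n)$ times the maximally mixed product state. Therefore, for distinct indices,

$$\mathbb P(\mathcal E_{j_1}\cap\dots\cap\mathcal E_{j_k})=(1+o(1))\prod_{l=1}^k\mathbb P(\mathcal E_{j_l})+O(n^{-k-1}).$$

All factorial moments of $\sum_j\mathbf 1_{\mathcal E_j}$ thus converge to those of a Poisson variable with mean $\rho|U|$. Convergence of the intensities and of the void probabilities for all such $U$ implies convergence of the point process [18]. This proves part 2.

Part 3 follows from parts 1 and 2, Eq. (2), and dominated convergence. ∎

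## VI. Conclusion

On the helical torus, in every dimension, the checkerboard entanglement spectrum has GOE gap statistics as $\gamma\to0$ and Poisson statistics at large fixed $\gamma$. The two regimes seen numerically in Ref. [4] thus have rigorous counterparts, with the ergodic one in the orthogonal class.

The reality of the stationary state also holds on the cubic tori simulated there, at every $\gamma>0$. This suggests that the reported GUE values retain a memory of complex initial states. We have not proved this interpretation, since the Proposition bounds the relaxation time only from above.

Theorem 1 takes $\gamma\to0$ before $n\to\infty$, and it uses helical boundary conditions to remove resonances of the cubic torus. It does not establish a Wigner–Dyson phase at fixed $\gamma>0$. Theorem 2 covers a fixed energy window, with a threshold that depends on the window. The location of the transition, its exponents, and the proposed multifractal regime remain open.

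## Appendix A: Every energy interval is populated

Fix $\lambda\in(0,1)$ and $\eta>0$. We show that for each $y\in A$,

$$\mathbb P\big(\|(P_A-\lambda)e_y\|\le\eta\big)\ge c>0,$$

where $c$ may depend on $J,\lambda,\eta$ but not on $n$ or $y$. On this event, the spectral measure of $e_y$ has mass at least $3/4$ within $2\eta$ of $\lambda$. Summing over $y$ gives the lower bound in Theorem 2.

Let $F$ consist of $y$ and its $2d$ neighbours, all of which lie outside $A$. For $x\in F$, add a drift $b_x/\delta$ to $W_x$ during a time $\delta$. The extra term in Eq. (1) is the flow that multiplies the occupied subspace by $\exp(\sum_xb_xE_x)$, which we call a *tilt*.

This flow closes on the columns $Pe_x$ with $x\in F$, and all other terms change these columns by $O(\sqrt\delta)$ in $L^2$. By Gronwall's inequality they follow the tilt as $\delta\to0$, uniformly in $n$. The Girsanov density has second moment $e^{|b|^2/\delta}$, also independent of $n$. It therefore suffices to reach the event with finitely many tilts and probability bounded below.

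*First tilt.* The configuration with $y$ empty and its neighbours occupied has mean Born weight at least $2^{-2d-2}$. With probability at least $2^{-2d-3}$, its weight is at least $2^{-2d-3}$. For any small $s$, a strong enough tilt then gives $\|Pe_y\|\le s^2$ and $\|P^\perp e_x\|\le s^2$ for all neighbours $x$.

*Waiting.* Evolve for a time $s$. The noise in $Pe_y$ has quadratic variation at most $C\|Pe_y\|^2dt$. Hence, in $L^2$,

$$Pe_y=-iJs\sum_{x\sim y}e_x+O(s^{3/2}).$$

For small $s$, the unit vector $w=Pe_y/\|Pe_y\|$ is with high probability almost supported outside $A$. Its component at $y$ is $w_y=\|Pe_y\|\approx Js\sqrt{2d}$.

*Second tilt.* Occupied modes orthogonal to $w$ vanish at $y$, so a tilt at $y$ changes only $w$. Choose $e^{b_y}Js\sqrt{2d}=t$, with $t^2/(1+t^2)=\lambda$. Then $w$ becomes $(w+te_y)/\sqrt{1+t^2}+o(1)$, and $P_Ae_y=\lambda e_y+o(1)$.

Choosing first $s$, then the tilts, and then $\delta$ proves the claim. ∎
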